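\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\tr}{tr}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem*{thmA}{Theorem A (Regularity)}
\newtheorem*{thmB}{Theorem B (Compactness)}
\newtheorem*{thmC}{Theorem C (Fredholm properties)}

\title{Instantons with Lagrangian boundary conditions:\\
elliptic theory by reflection and isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

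\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wehrheim's regularity, compactness and Fredholm
theorems for anti-self-dual instantons with Lagrangian boundary conditions.
It rests on two symmetries. Reflection in a tangent space of the Lagrangian
preserves the whole linearized system, so the boundary estimate is an interior
estimate on the double. Isotopies of the surface preserve the Lagrangian, so a
solution can be differentiated along the boundary any number of times in one
fixed Sobolev space. All exponents $p>2$ are treated at once, and no theory of
Banach space valued Cauchy--Riemann equations is needed.
\end{abstract}

\section{Introduction}

Let $X$ be an oriented Riemannian $4$-manifold whose boundary is swept out by
closed surfaces $\{s\}\times\Sigma$, and let $\cL$ be a gauge invariant
Lagrangian submanifold of the space of connections over $\Sigma$, consisting of
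flat connections. We consider anti-self-dual connections on $X$ whose
restriction to each of these surfaces lies in $\cL$. Salamon \cite{Sa} proposed
this boundary value problem as part of an approach to the Atiyah--Floer
conjecture; a different use of Lagrangian boundary conditions is due to Fukaya
\cite{Fu}. The boundary condition combines a differential equation (flatness)
with a nonlocal constraint (on the holonomy), so the usual theory of elliptic
boundary value problems does not apply.

The elliptic theory was established by Wehrheim \cite{W1}. It underlies the
bubbling analysis of \cite{W2,MW} and the Floer homology of Salamon and Wehrheim
\cite{SW}. Her proof separates the components of the connection near the
boundary. Two of them solve weak Dirichlet and Neumann problems. To derive the
Neumann condition one first needs an approximation theorem for connections with
boundary values in $\cL$. The remaining component solves a Cauchy--Riemann
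equation with values in $L^p(\Sigma)$, whose theory is developed in \cite{WC}.
Straightening $\cL$ in that equation costs integrability. The range $2<p\le4$,
which the bubbling analysis needs, therefore requires a further iteration with
Hilbert space valued estimates and interpolation of mixed norms. Daemi, Fukaya
and Lipyanskiy \cite{DFL} build on this method, including holomorphic curves in
Banach spaces, for the related mixed equation, and recent work such as
\cite{Wu} relies on their results. A Seiberg--Witten analogue is due to Nguyen
\cite{Ng}.

We replace all of these steps by two observations.

\begin{enumerate}
\item[(a)] For $B\in\cL$, the reflection in $T_B\cL$ anticommutes with the Hodge
operator, preserves $d_B^*$ and reverses the sign of $d_B$. Combined with
reflection of the normal coordinate, it is a symmetry of the full linearized
operator. So the $W^{1,p}$-estimate at the boundary follows from the interior
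one.
\item[(b)] An isotopy of $\Sigma$ moves a flat connection within its gauge
orbit. So the nonlinear boundary condition is invariant under flows in all three
directions tangent to $\pd X$. By (a), the pullback of a solution under such a
flow is a smooth curve in $W^{1,p}$. This gives all tangential derivatives, and
the equation gives the normal ones.
\end{enumerate}

The general techniques are classical. The first is Schwarz reflection. The
second is Nirenberg's method of tangential translations \cite{Ni}, in the form
of Angenent's parameter trick \cite{An} with the localized flows of Escher,
Pr\"uss and Simonett \cite{EPS}. The action of isotopies on flat connections is
also well known. Our contribution is to see that these apply to the present
problem. The global gauge fixing follows \cite{W1}, where it is attributed to
Salamon. The smoothing of flat connections and the splitting $T\cL\oplus*T\cL$
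in Lemma~\ref{lag} are from \cite{WC}, and we reprove them. Apart from textbook
Sobolev, Hodge and interior elliptic theory, we quote only three general results
on gauge fixing (Propositions \ref{patch}--\ref{weak}). None of them involves a
Lagrangian or the anti-self-duality equation.

Theorems A and B below are proved in Section~\ref{sec:reg} and Theorem C in
Section~\ref{sec:fred}. The appendix recalls the interior theory.

\section*{The main results}

Fix $p>2$ and a compact Lie group $G$ with an invariant inner product on its Lie
algebra $\g$. As in \cite{W1} the bundles are trivial. We write $\cA^{k,p}$ and
$\cG^{k,p}$ for the connections and gauge transformations of class $W^{k,p}$,
and $F_A=dA+\frac12[A\wedge A]$ for the curvature.

\begin{dfn}\rm
Let $X$ be an oriented $4$-manifold that is the union of compact submanifolds
$X_k\subset{\rm int}\,X_{k+1}$, each a deformation retract of $X$. (Interiors
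are taken in the topology of $X$.) A {\bf boundary space-time splitting} $\tau$
consists of finitely many embeddings $\tau_i:\cS_i\times\Sigma_i\to X$ whose
images partition $\pd X$. Here $\cS_i$ is an open interval or a circle, and
$\Sigma_i$ is a closed surface with the induced orientation. We call the sets
$\tau_i(\{s\}\times\Sigma_i)$ {\bf slices}. A metric is {\bf compatible} with
$\tau$ if near the boundary, in normal geodesic coordinates, it has the form
$ds^2+dt^2+g_{s,t}$ with metrics $g_{s,t}$ on $\Sigma_i$.
\end{dfn}

On a closed surface $L^{p/2}\subset W^{-1,p}$, so the curvature is a smooth map
$\cA^{0,p}(\Sigma)\to W^{-1,p}$. Its zeros are the (weakly) flat connections.
Put $\omega(a,b)=\int_\Sigma\langle a\wedge b\rangle$. By a {\bf Lagrangian} we
mean a smooth, embedded, closed submanifold $\cL\subset\cA^{0,p}(\Sigma)$ that
consists of flat connections, is invariant under $\cG^{1,p}(\Sigma)$, and has
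each tangent space equal to its own $\omega$-orthogonal complement in $L^p$.
Reducible connections are allowed. Given Lagrangians $\cL_i$ over $\Sigma_i$,
the boundary value problem is
\begin{equation}\label{bvp}
F_A+*F_A=0,\qquad
\tau_i^*A|_{\{s\}\times\Sigma_i}\in\cL_i\quad\text{for all $i$ and }s\in\cS_i .
\end{equation}
The following are the three main theorems of \cite{W1}.

\begin{thmA}
If $A\in\cA^{1,p}_{\rm loc}(X)$ solves \eqref{bvp} for a compatible metric, then
$u^*A$ is smooth for some $u\in\cG^{2,p}_{\rm loc}(X)$.
\end{thmA}

\begin{thmB}
Let $g^\nu$ be compatible metrics that converge in $C^\infty_{\rm loc}$ to a
metric $g$. Let $A^\nu\in\cA^{1,p}_{\rm loc}(X)$ solve \eqref{bvp} for $g^\nu$,
with $\sup_\nu\|F_{A^\nu}\|_{L^p(K)}<\infty$ for each compact $K\subset X$.
Then, along a subsequence, there are $u^\nu\in\cG^{2,p}_{\rm loc}(X)$ for which
$(u^\nu)^*A^\nu$ converges in $C^\infty_{\rm loc}$ to a smooth connection.
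\end{thmB}

The proofs use compatibility only through the weaker condition
\begin{equation}\label{split}
\tau_i^*g=ds^2+g_{s,0}\qquad\text{on }\cS_i\times\Sigma_i ,
\end{equation}
which passes to limits of metrics.

\begin{rmk}\rm
Closedness of $\cL_i$ as a subset is used only in Theorem B, to pass the
boundary condition to a limit. It is implicit at the same point in \cite{W1},
and it cannot be dropped. Take $G=U(1)$, $\Sigma=\R^2/\mathbb Z^2$ and
$X=(-1,1)\times[0,1)\times\Sigma$. A holomorphic function $f$ of $w=s+it$ gives
an instanton $i({\rm Re}f\,dx+{\rm Im}f\,dy)$. For
$f_\nu=w+i/\nu+\nu^{-3}e^{i\nu^2w}$, $\nu\ge3$, the boundary arcs form an
embedded, non-closed $1$-manifold in the torus of flat connections modulo gauge.
The curvatures are bounded, but their first derivatives are not.
\end{rmk}

For the linear theory let $Y$ be a compact oriented $3$-manifold with boundary
$\Sigma$, let $\cL$ be a Lagrangian over $\Sigma$, and give $X=S^1\times Y$ a
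compatible metric $ds^2+g_s$. Let $A+\Phi\,ds$ be a smooth connection with
$B_s:=A(s)|_\Sigma\in\cL$ for all $s$. Let $E^{1,p}$ be the space of
$\g$-valued $1$-forms $a=\alpha+\varphi\,ds$ of class $W^{1,p}$ on $X$ with
\[
*\alpha(s)|_\Sigma=0,\qquad \alpha(s)|_\Sigma\in T_{B_s}\cL
\qquad\text{for all }s\in S^1 .
\]
With $\nabla_s=\pd_s+[\Phi,\cdot]$, define $D:E^{1,p}\to L^p(X,T^*X\otimes\g)$ by
\[
Da=(\nabla_s\alpha-d_A\varphi+*d_A\alpha)+(\nabla_s\varphi-d_A^*\alpha)\,ds .
\]
We denote the conjugate exponent of $q$ by $q^*$.

\begin{thmC}\leavevmode
\begin{enumerate}
\item[(i)] $D$ is a Fredholm operator.
\item[(ii)] There is a constant $C$ with
$\|a\|_{W^{1,p}}\le C(\|Da\|_{p}+\|a\|_{p})$ for all $a\in E^{1,p}$.
\item[(iii)] Let $p^*\le q<\infty$ and $v\in L^q(X,T^*X\otimes\g)$. If
$|\int_X\langle Da,v\rangle|\le c\|a\|_{q^*}$ for some constant $c$ and all
$a\in E^{1,p}$, then $v\in W^{1,q}$.
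\end{enumerate}
\end{thmC}

The case $q=2$ of (iii) is stated as a conjecture in \cite{W1}, and needs no
separate treatment here. For $L^2$-theory developed since then, see \cite{SW}
and \cite[Theorem~5]{DFL}.

\section*{Outlook}

The small parameter in our nonlinear estimate is $r^{1-2/p}$, where $r$ is the
width of a neighbourhood of a slice. The argument therefore stops at $p=2$,
where energy can concentrate along slices. That regime is the subject of
\cite{W2,MW}, which take Theorems A and B as input. We do not address it.

\section{Regularity and compactness}\label{sec:reg}

We first state the three results on gauge fixing that we quote from \cite{WU}.
The first goes back to Donaldson and Kronheimer \cite[Lemma 4.4.5]{DK} and the
third to Uhlenbeck \cite{Uh}.

\begin{prp}[{Patching, \cite[Propositions 7.6, 9.8]{WU}}]\label{patch}
\leavevmode
\begin{enumerate}
\item[(i)] If $A\in\cA^{1,p}_{\rm loc}(X)$ can be made smooth on each $X_k$ by
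an element of $\cG^{2,p}(X_k)$, then it can be made smooth on $X$ by an element
of $\cG^{2,p}_{\rm loc}(X)$.
\item[(ii)] Let $A^\nu\in\cA^{1,p}_{\rm loc}(X)$. Suppose that, for each $k$,
every subsequence has a further subsequence which, after gauge transformations
in $\cG^{2,p}(X_k)$, is bounded in $W^{\ell,p}(X_k)$ for all $\ell$. Then some
subsequence, after gauge transformations in $\cG^{2,p}_{\rm loc}(X)$, is bounded
in $W^{\ell,p}(X_k)$ for all $k$ and $\ell$.
\end{enumerate}
\end{prp}

On a compact Riemannian $4$-manifold $M$, we say that $A$ is in Coulomb gauge
relative to $\hat A$ if
\begin{equation}\label{coulomb}
d_{\hat A}^*(A-\hat A)=0,\qquad *(A-\hat A)|_{\pd M}=0 .
\end{equation}
This relation is symmetric in $A$ and $\hat A$. It is preserved when one gauge
transformation is applied to both.

\begin{prp}[{Local slice, \cite[Theorem F]{WU}}]\label{slice}
Given $\hat A\in\cA^{1,p}(M)$ and $c>0$, there are $\varepsilon,C>0$ with the
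following property. If $\|A-\hat A\|_{2p}\le\varepsilon$ and
$\|A-\hat A\|_{W^{1,p}}\le c$, then there is $u\in\cG^{2,p}(M)$ such that $u^*A$
is in Coulomb gauge relative to $\hat A$, and
$\|u^*A-\hat A\|\le C\|A-\hat A\|$ in each of these two norms.
\end{prp}

Note that $W^{1,p}(M)\subset L^{2p}(M)$ is compact because $p>2$.

\begin{prp}[{Weak compactness, \cite[Theorem A$'$]{WU}}]\label{weak}
If $A^\nu\in\cA^{1,p}_{\rm loc}(X)$ and $F_{A^\nu}$ is bounded in each
$L^p(X_k)$, then a subsequence, after gauge transformations in
$\cG^{2,p}_{\rm loc}(X)$, converges weakly in each $W^{1,p}(X_k)$.
\end{prp}

These results reduce Theorems A and B to the following statement.

\begin{thm}\label{main}
Let $K\subset X$ be compact, and let $M\subset X$ be a compact submanifold whose
interior contains $K$ and all slices that meet $K$. Let $g^\nu\to g$ in
$C^\infty(M)$, where $g$ satisfies \eqref{split}, and let $\hat A$ be a smooth
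connection on $M$. Suppose that $A^\nu\to A^\infty$ weakly in $W^{1,p}(M)$, that
$A^\nu$ is anti-self-dual for $g^\nu$ and satisfies \eqref{coulomb} for $g$, and
that $A^\nu$ and $A^\infty$ satisfy the Lagrangian boundary condition on all
slices in ${\rm int}\,M$. Then there is $\nu_0$ such that the $A^\nu$ with
$\nu\ge\nu_0$ are smooth near $K$ and bounded in $C^k(K)$ for every $k$.
\end{thm}

The proof needs three lemmas. The first concerns the Lagrangian alone.

\begin{lem}\label{lag}
Let $\cL$ be a Lagrangian over $\Sigma$. Fix a metric on $\Sigma$ and
$B_0\in\cL$, and put $T=T_{B_0}\cL$.
\begin{enumerate}
\item[(i)] If $h_\lambda$ is the flow of a smooth vector field $V$ on $\Sigma$,
then $h_\lambda^*B_0\in\cL$.
\item[(ii)] We have $d_{B_0}W^{1,p}\subset T\subset\ker d_{B_0}$ and
$L^p=T\oplus*T$. The projection $P$ onto $*T$ along $T$ is bounded on $L^p$ and
on $W^{1,p}$.
\item[(iii)] On an open ball $\cO\subset\cA^{0,p}(\Sigma)$ about $B_0$ there is
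a map
\[
\Gamma(B)=QF_B+\kappa(B)\qquad\text{with}\qquad
\Gamma|_{\cL\cap\cO}=0,\quad d\Gamma(B_0)=P .
\]
Here $Q$ is linear and bounded $W^{-1,p}\to L^p$ and $L^p\to W^{1,p}$, and
$\kappa$ is a smooth map, with bounded second derivative, into a finite
dimensional subspace $H\subset W^{1,p}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first reduce to smooth $B_0$. The smooth map
$\xi\mapsto d^*(\exp(\xi)^*B_0)$ from $W^{1,p}(\Sigma,\g)$ to $W^{-1,p}$ has
derivative $\xi\mapsto d^*d\xi+d^*[B_0,\xi]$ at $0$. This is Fredholm because
$W^{1,p}\subset C^0$ is compact. Choose a finite dimensional complement to its
image consisting of smooth functions $\eta$. Then
$(\xi,\eta)\mapsto d^*(\exp(\xi)^*B_0)+\eta$ is a submersion at $0$, so its
image contains an open set and hence a smooth function. Thus some
$B=\exp(\xi)^*B_0$ has $d^*B$ smooth and $dB=-\frac12[B\wedge B]$. By
Lemma~\ref{boot}, $B$ is smooth.

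All three assertions are invariant under $u\in\cG^{1,p}(\Sigma)$. For (i) this
follows from $h^*u^*B=(u\circ h)^*h^*B$. For (ii) and (iii) it follows because
$u$ acts on tangent vectors and on curvatures by conjugation, which commutes
with $*$ and is bounded on $W^{k,p}$ for $k=-1,0,1$. So assume that $B_0$ is
smooth.

(i) Put $B_\lambda=h_\lambda^*B_0$ and $\xi_\lambda=B_\lambda(V)$. Cartan's
formula and flatness give $\pd_\lambda B_\lambda=d_{B_\lambda}\xi_\lambda$.
Define $u_\lambda$ by $u_\lambda^{-1}\pd_\lambda u_\lambda=\xi_\lambda$ and
$u_0=1$. Then $u_\lambda^*B_0$ solves the same ordinary differential equation,
so $B_\lambda=u_\lambda^*B_0\in\cL$.

(ii) The inclusions are the linearizations of gauge invariance and flatness.
Let $\cH$ be the space of $B_0$-harmonic $1$-forms. The Hodge decomposition
$L^p=d_{B_0}W^{1,p}\oplus*d_{B_0}W^{1,p}\oplus\cH$ gives
$T=d_{B_0}W^{1,p}\oplus\Lambda$ with $\Lambda=T\cap\cH$. Since $\cH$ is
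$\omega$-orthogonal to $d_{B_0}W^{1,p}$, the subspace $\Lambda$ is Lagrangian in
$\cH$. Its $L^2$-orthogonal complement in $\cH$ is therefore $H:=*\Lambda$.
Hence $L^p=T\oplus*T$, the sum is $L^2$-orthogonal, and
\begin{equation}\label{P}
P=Qd_{B_0}+\pi,\qquad Q:=d_{B_0}^*\Delta_{B_0}^{-1}.
\end{equation}
Here $\Delta_{B_0}^{-1}$ is the Green operator on $2$-forms and $\pi$ is the
orthogonal projection onto $H$. This gives the bounds on $P$ and $Q$.

(iii) Near $B_0$ the submanifold $\cL$ is a graph $\{B_0+y+f(y)\}$ over $T$,
where $f$ is smooth with values in $*T$, $f(0)=0$ and $df(0)=0$. Put
$\kappa(B_0+b)=\pi\bigl(b-f(b-Pb)\bigr)$. Then $\kappa$ vanishes on $\cL$ and
$d\kappa(B_0)=\pi$, so $d\Gamma(B_0)=P$ by \eqref{P}.
\end{proof}

We now fix notation near a slice. Let $U=[-\delta,\delta]\times[0,\delta]$, with
points $x=(s,t)$, and let $N=U\times\Sigma$ carry the product orientation. Let
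$W$ be the space of $\g$-valued $1$-forms of class $W^{1,p}$ on $N$, with norm
$\|\cdot\|$. Thus $W=W^{1,p}(U,L^p(\Sigma))\cap L^p(U,W^{1,p}(\Sigma))$. We
write its elements as $a=\varphi\,ds+\psi\,dt+b=(\varphi,\psi,b)$, and we denote
the $\Sigma$-component of a connection $A$ by $B$. Put
\[
\theta=1-\tfrac2p>0,\qquad
|a|_r=\sup_{x\in U,\ |x|\le r}\|a(x)\|_{L^p(\Sigma)}\quad(0<r\le\infty).
\]
Apply Morrey's inequality on $U$ for almost every point of $\Sigma$, and
integrate its $p$-th power over $\Sigma$. This gives
\begin{equation}\label{morrey}
|a|_\infty\le C\|a\|,\qquad
\|a(x)-a(y)\|_{L^p(\Sigma)}\le C|x-y|^\theta\|a\| .
\end{equation}
A weakly convergent sequence in $W$ is thus equicontinuous as a sequence of maps
$U\to L^p(\Sigma)$. It converges in $L^p(N)$, and hence in the norm
$|\cdot|_\infty$. Next, $W^{1,p}(\Sigma)\subset L^\infty(\Sigma)$ gives
\begin{equation}\label{product}
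\bigl\||a|\,|a'|\bigr\|_{p}\le C\,|a|_\infty\,\|a'\| .
\end{equation}
For $r\le\delta/2$ let $W_r\subset W$ be the subspace of forms that vanish for
$|x|\ge r$. By \eqref{morrey},
\begin{equation}\label{small}
\|a\|_p+|a|_\infty\le Cr^\theta\|a\|\qquad\text{for }a\in W_r ,
\end{equation}
with $C$ independent of $r$. Finally, let $\tr:W\to W_\pd$ be the quotient by
the closed subspace of forms that vanish at $t=0$, and give $W_\pd$ the quotient
norm $\|\cdot\|_\pd$.

For a product metric $ds^2+dt^2+g_\Sigma$, the elliptic operator $d^+\oplus d^*$
can be written as
\begin{equation}\label{D0}
\cD_0a=\iota_{\pd_s}(da+*da)-(d^*a)\,ds .
\end{equation}
In components this is the case $B=0$ of $\cD_B=\pd_s+J\pd_t+S_B$, where
\[
J(\varphi,\psi,b)=(\psi,-\varphi,*b),\qquad
S_B(\varphi,\psi,b)=(-d_B^*b,\ *d_Bb,\ -d_B\varphi-*d_B\psi),
\]
and $*$, $d_B$ now act on $\Sigma$. For $B_0\in\cL$ define the reflection
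\[
\rho(\varphi,\psi,b)=(\varphi,-\psi,b-2Pb).
\]
It fixes exactly those forms that satisfy the linearized boundary conditions
$\psi=0$, $b\in T$. Its $(-1)$-eigenspace is given by $\varphi=0$, $b\in*T$. The
operator $J$ interchanges the two eigenspaces. The operator
$S_{B_0}:W^{1,p}(\Sigma)\to L^p(\Sigma)$ preserves them, because
$d_{B_0}\varphi\in T$, $*d_{B_0}\psi\in*T$, $d_{B_0}T=0$ and $d_{B_0}^*(*T)=0$.
Hence
\begin{equation}\label{commute}
\rho J=-J\rho,\qquad \rho S_{B_0}=S_{B_0}\rho .
\end{equation}

\begin{lem}\label{reflect}
Let $B_0\in\cL$. There is a constant $C$ such that all
$a=(\varphi,\psi,b)\in W_{\delta/2}$ satisfy
\[
\|a\|\le C\bigl(\|\cD_0a\|_p+\|\tr(\psi\,dt+Pb)\|_\pd+\|a\|_p\bigr).
\]
\end{lem}

\begin{proof}
First let $a\in W$ vanish for $|x|\ge3\delta/4$ and satisfy $\rho a=a$ at $t=0$.
Extend it to $t<0$ by $\tilde a(s,t)=\rho\,a(s,-t)$. Since $\rho$ is bounded on
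$L^p(\Sigma)$ and $W^{1,p}(\Sigma)$ and the two traces agree, $\tilde a$ is a
compactly supported $W^{1,p}$-form on $\R^2\times\Sigma$. By \eqref{commute},
\[
(\cD_{B_0}\tilde a)(s,t)=\rho\,(\cD_{B_0}a)(s,-t)\qquad\text{for }t<0,
\]
so $\|\cD_{B_0}\tilde a\|_p\le C\|\cD_{B_0}a\|_p$. Since
$W^{1,p}(\Sigma)\subset L^\infty(\Sigma)$ is compact, we also have, for every
$\varepsilon>0$,
\[
\|(\cD_{B_0}-\cD_0)\tilde a\|_p
\le C\|B_0\|_{L^p(\Sigma)}\|\tilde a\|_{L^p(\R^2,L^\infty(\Sigma))}
\le\varepsilon\|a\|+C_\varepsilon\|a\|_p .
\]
The interior estimate for $\cD_0$ (Lemma~\ref{interior}), applied to $\tilde a$,
now gives $\|a\|\le C(\|\cD_0a\|_p+\|a\|_p)$.

For general $a\in W_{\delta/2}$, let $w\in W$ be any form with the same trace as
$\psi\,dt+Pb=\frac12(a-\rho a)$. Fix a cutoff function $\chi_0(x)$ equal to $1$
for $|x|\le\delta/2$ and to $0$ for $|x|\ge3\delta/4$. Then $a-\chi_0w$ equals
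$\frac12(a+\rho a)$ at $t=0$, so the first case applies to it. Take the infimum
over $w$.
\end{proof}

The last lemma is the regularity half of the implicit function theorem. It needs
no surjectivity.

\begin{lem}\label{curve}
Let $E,E'$ be Banach spaces, and let $\cF$ be a smooth map from a neighbourhood
of $(0,0)\in\R\times E$ to $E'$ with $\|e\|\le c\,\|\pd_2\cF(0,0)e\|$ for all
$e\in E$. Let $a(\lambda)$ be a continuous curve with $a(0)=0$ and
$\cF(\lambda,a(\lambda))=0$. Then $a$ is smooth near $0$. Moreover
$\|a^{(k)}(0)\|$ is bounded in terms of $k$, $c$ and the norms of the
derivatives of $\cF$ at $(0,0)$ up to order $k$.
\end{lem}

\begin{proof}
Put $L(\lambda)=\pd_2\cF(\lambda,a(\lambda))$ and
$y(\lambda)=-\pd_1\cF(\lambda,a(\lambda))$. On an interval about $0$ we have
$\|e\|\le2c\|L(\lambda)e\|$. The increment $e_h=a(\lambda+h)-a(\lambda)$
satisfies $L(\lambda)e_h=hy(\lambda)+o(|h|+\|e_h\|)$. Hence $e_h=O(h)$, and then
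$L(\lambda)e_h/h\to y(\lambda)$. So $e_h/h$ is Cauchy, $a'$ exists, and $La'=y$.

In general, if $Lv=z$ with $L$ and $z$ of class $C^k$, then $v$ is of class
$C^k$. Indeed $v$ is locally bounded, and
\[
L(\lambda)\bigl(v(\lambda+h)-v(\lambda)\bigr)
=z(\lambda+h)-z(\lambda)-\bigl(L(\lambda+h)-L(\lambda)\bigr)v(\lambda+h).
\]
So $v$ is continuous. For $k\ge1$ it is differentiable with $Lv'=z'-L'v$, and
the claim follows by induction.

Thus $a\in C^k$ implies $L,y\in C^k$ and then $a'\in C^k$. The bounds follow
inductively by differentiating $\cF(\lambda,a(\lambda))=0$ at $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $K$ is compact, it suffices to work near an interior point or near a
slice.

\medskip\noindent{\bf Interior case.}
The $A^\nu$ are bounded in $L^{2p}$, and $2p>4$. Take the Coulomb condition
together with the $g$-self-dual part of the equation
$F_{A^\nu}+*_{g^\nu}F_{A^\nu}=0$. Lemma~\ref{boot} applies to this system.

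\medskip\noindent{\bf Boundary case.}
Use normal geodesic coordinates for $g$ to identify a neighbourhood of the slice
with $N=U\times\Sigma$, the slice being $\{0\}\times\Sigma$. Then $\pd_t$ is the
unit normal along $t=0$. By \eqref{split}, $g=ds^2+dt^2+g_\Sigma$ at the points
of the slice, for some metric $g_\Sigma$. Apply Lemma~\ref{lag} to $g_\Sigma$
and $B_0:=B^\infty(0)\in\cL$.

The maps $B^\nu:U\to L^p(\Sigma)$ converge uniformly to $B^\infty$. After
shrinking $\delta$ and discarding finitely many $\nu$, all their values
therefore lie in one compact subset of $\cO$. By \eqref{morrey},
\begin{equation}\label{close}
|B^\nu-B_0|_r\le Cr^\theta+o(1).
\end{equation}
Here and in Steps 1 and 2, $C$ is independent of $r$ and $\nu$, and $o(1)\to0$
as $\nu\to\infty$.

\medskip\noindent{\it Step 1: The boundary value problem as a smooth equation on
$W$.} Put
\[
\cE^\nu(A)=\iota_{\pd_s}(F_A+*_{g^\nu}F_A)-d_{\hat A}^*(A-\hat A)\,ds .
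\]
This is a linear first order operator plus a pointwise polynomial of degree at
most two in $A$. Its coefficients converge in $C^\infty(N)$. On the slice, the
leading coefficients of the limit are those of $\cD_0$. By \eqref{product},
$\cE^\nu$ is a continuous polynomial map $W\to L^p(N)$. The connection $A^\nu$
is a zero of
\[
\cF^\nu(A)=\Bigl(\cE^\nu(A),\ \tr\bigl((A-\hat A)(\pd_t)\,dt+\Gamma(B)\bigr)\Bigr)
\in L^p(N)\times W_\pd ,
\]
where $\Gamma$ is applied for each $x\in U$.

We check that $\Gamma(B)=QdB+\frac12Q[B\wedge B]+\kappa(B)$ defines a smooth map
into $W$ on the open set of $A\in W$ with $B(U)\subset\cO$. The operator $Qd$ is
bounded on $L^p(\Sigma)$ and $W^{1,p}(\Sigma)$, hence on $W$. For the quadratic
term we have
\begin{equation}\label{bilinear}
\|Q[b'\wedge b]\|\le C\bigl(|b'|_\infty\|b\|+\|\nabla_Ub'\|_p\,|b|_\infty\bigr)
\end{equation}
whenever $b\in W$ and $b'\in W^{1,p}(U,L^p(\Sigma))$, where
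$\nabla_U=(\pd_s,\pd_t)$. For the derivatives along $U$ this is the product rule
together with $Q:L^{p/2}\to L^p$. For the derivatives along $\Sigma$ it is
\eqref{product} together with $Q:L^p\to W^{1,p}$. Finally, composition with
$\kappa$ is smooth from $W^{1,p}(U,L^p(\Sigma))$ to $W^{1,p}(U,H)\subset W$, by
the chain rule and \eqref{morrey}. Its $k$-th derivative at $B$ has norm at most
\[
C_k\,(1+\|B\|)\,\sup_{x\in U}
\bigl(\|d^k\kappa(B(x))\|+\|d^{k+1}\kappa(B(x))\|\bigr).
\]
So $\cF^\nu$ is smooth, and each of its derivatives at $A^\nu$ is bounded
independently of $\nu$.

\medskip\noindent{\it Step 2: The linearization is bounded below on $W_r$.}
Let $a=(\varphi,\psi,b)\in W_r$. Where $|x|\le r$, the leading coefficients of
$\cE^\nu$ differ from those of $\cD_0$ by at most $Cr+o(1)$. The other terms of
$d\cE^\nu(A^\nu)a$ have $L^p$-norm at most $C(\|a\|_p+\|A^\nu\|\,|a|_\infty)$.
By \eqref{small},
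\[
\|d\cE^\nu(A^\nu)a-\cD_0a\|_p\le(Cr^\theta+o(1))\|a\| .
\]
Since $d\Gamma(B_0)=P$, we also have
\[
d\Gamma(B^\nu)b-Pb=Q[(B^\nu-B_0)\wedge b]+\bigl(d\kappa(B^\nu)-d\kappa(B_0)\bigr)b .
\]
Estimate the first term by \eqref{bilinear}, where only $|x|\le r$ contributes,
and the second by the product rule and the bound on $d^2\kappa$. With
\eqref{small} and \eqref{close} this gives
\[
\|d\Gamma(B^\nu)b-Pb\|
\le C\bigl(|B^\nu-B_0|_r\|b\|+\|B^\nu\|\,|b|_\infty\bigr)
\le(Cr^\theta+o(1))\|a\| .
\]
These two errors, and the term $\|a\|_p$, can be absorbed in the estimate of
Lemma~\ref{reflect}. So we can fix $r$, $\nu_0$ and $c$ such that
\begin{equation}\label{below}
\|a\|\le c\,\|d\cF^\nu(A^\nu)a\|\qquad\text{for all }a\in W_r,\ \nu\ge\nu_0 .
\end{equation}
We also arrange that, for $|x|\le r$ and $\nu\ge\nu_0$, the coefficient of
$\pd_t$ in $\cE^\nu$ is so close to $J$ that it has a uniformly bounded inverse.

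\medskip\noindent{\it Step 3: Tangential derivatives.}
Put $U'=[-\frac r2,\frac r2]\times[0,\frac r2]$. Choose a smooth function
$\chi(s,t)$ that is supported in $|x|<r$, equals $1$ on $U'$, and is independent
of $t$ near $t=0$. For $\sigma\in\R$ and a smooth vector field $V$ on $\Sigma$,
let $\phi_\lambda$ be the flow of
\[
Z=\chi(s,t)\,(\sigma\pd_s+V).
\]
It is the identity for $|x|\ge r$, preserves $t$, and preserves $\pd_t$ near
$t=0$. It maps each surface $\{x\}\times\Sigma$ to another such surface by an
element of the flow of $V$. By Lemma~\ref{lag}(i), $\phi_\lambda^*A^\nu$
therefore satisfies the \emph{same} Lagrangian boundary condition as $A^\nu$.

Define $\cF^\nu_\lambda$ like $\cF^\nu$, with $\cE^\nu$ replaced by
$\phi_\lambda^*\circ\cE^\nu\circ\phi_{-\lambda}^*$ and $\hat A$ replaced by
$\phi_\lambda^*\hat A$ in the boundary term, but with $\Gamma$ unchanged. Then
$\cF^\nu_\lambda(\phi_\lambda^*A^\nu)=0$ for small $\lambda$. The conjugated
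operator is a differential operator of the same form as $\cE^\nu$, and $\lambda$
enters only through its smooth coefficients. So
\[
(\lambda,a)\longmapsto\cF^\nu_\lambda(A^\nu+a)
\]
is smooth near $(0,0)\in\R\times W_r$, and each of its derivatives at $(0,0)$ is
bounded independently of $\nu$.

The curve $a(\lambda)=\phi_\lambda^*A^\nu-A^\nu$ lies in $W_r$. It is
continuous, because smooth forms are dense in $W$ and the operators
$\phi_\lambda^*$ are locally uniformly bounded. By \eqref{below} and
Lemma~\ref{curve}, it is smooth near $0$. Its $k$-th derivative at $0$ is the
distributional Lie derivative $({\rm Lie}_Z)^kA^\nu$. Hence
\[
\sup_{\nu\ge\nu_0}\|({\rm Lie}_Z)^kA^\nu\|<\infty\qquad\text{for all }k .
\]
On the product of $U'$ with a small coordinate disc $(z_1,z_2)$ in $\Sigma$,
every constant linear combination of $\pd_s,\pd_{z_1},\pd_{z_2}$ is the
restriction of such a field $Z$. By polarization, the $k$-th powers of these
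combinations span all derivatives of order $k$ in $(s,z_1,z_2)$. So every
tangential derivative of $A^\nu$, of any order, is bounded in
$W^{1,p}(U'\times\Sigma)$.

\medskip\noindent{\it Step 4: Normal derivatives.}
Put $I=[0,\frac r2]$ and $N'=[-\frac r2,\frac r2]\times\Sigma$. By Step 3 and
the Sobolev embeddings on $N'$ and on $I$, the $A^\nu$ are bounded in
$C^0(I,C^m(N'))$ for all $m$. The equation $\cE^\nu(A^\nu)=0$ expresses
$\pd_tA^\nu$ as a polynomial in $A^\nu$ and its first tangential derivatives,
with coefficients bounded in $C^\infty$. So a bound in $C^j(I,C^{m+1}(N'))$
implies a bound in $C^{j+1}(I,C^m(N'))$. By induction, the $A^\nu$ with
$\nu\ge\nu_0$ are smooth on $U'\times\Sigma$, with uniform bounds on all
derivatives.
\end{proof}

The union of $X_k$ with the slices that meet it is compact. So for $K=X_k$ we
can take $M=X_m$ in Theorem~\ref{main}, with $m$ large. Note also that
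\eqref{bvp} is invariant under gauge transformations of class $W^{2,p}$, since
these restrict to $\cG^{1,p}(\Sigma)$ on each slice by \eqref{morrey}.

\begin{proof}[Proof of Theorem A]
We assume only \eqref{split}. Fix $K=X_k$ and $M$ as above, and choose a smooth
connection $\hat A$ close to $A$ in $W^{1,p}(M)$. Proposition~\ref{slice}, with
$A$ as the reference connection, gives $v\in\cG^{2,p}(M)$ such that $v^*\hat A$
is in Coulomb gauge relative to $A$. By symmetry, $(v^{-1})^*A$ is in Coulomb
gauge relative to $\hat A$. Theorem~\ref{main}, for a constant sequence, shows
that $(v^{-1})^*A$ is smooth on $X_k$. Now apply Proposition~\ref{patch}(i).
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition~\ref{weak} we may assume that $A^\nu$ converges weakly in each
$W^{1,p}(X_k)$ to some $\hat A$. The convergence is strong in
$L^{2p}_{\rm loc}$, so $\hat A$ is anti-self-dual for $g$. It is also strong in
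$L^p$ on each slice, so $\hat A$ satisfies the boundary condition. The metric
$g$ satisfies \eqref{split}, so by the preceding proof one gauge transformation
makes $\hat A$ smooth. Apply it to the whole sequence; this preserves weak
convergence.

Fix $K=X_k$ and $M$. For large $\nu$, Proposition~\ref{slice} puts $A^\nu|_M$
into Coulomb gauge relative to $\hat A$, for the fixed metric $g$. The new
sequence is bounded in $W^{1,p}$ and converges to $\hat A$ in $L^{2p}$, hence
weakly in $W^{1,p}$. By Theorem~\ref{main}, a tail of it is bounded in
$W^{\ell,p}(X_k)$ for all $\ell$. Proposition~\ref{patch}(ii) and the
Arzel\`a--Ascoli theorem finish the proof.
\end{proof}

\section{Fredholm theory}\label{sec:fred}

Theorem C follows from the same reflection, now depending on $(s,t)$. Choose a
collar $N=S^1\times[0,\delta]\times\Sigma$ on which the metric is
$ds^2+dt^2+g_{s,t}$. Let $P_{s,t}$, $\rho_{s,t}$, $J_{s,t}$ and $S_{s,t}$ be the
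operators of Section~\ref{sec:reg} for the connection $B_s$ and the metric
$g_{s,t}$. The spaces of harmonic forms may jump in dimension, so \eqref{P} does
not show that $P_{s,t}$ varies smoothly. We use a resolvent in place of the
Green operator.

\begin{lem}\label{family}
For each $1<r<\infty$, the $P_{s,t}$ form a smooth family of bounded operators
on $L^r(\Sigma)$ and on $W^{1,r}(\Sigma)$.
\end{lem}

\begin{proof}
Near any $s_0$, a chart of $\cL$ gives isomorphisms
$j_s:T_{B_{s_0}}\cL\to T_{B_s}\cL\subset L^p$ that depend smoothly on $s$. By
Lemma~\ref{lag}(ii), $(y,y')\mapsto j_sy+*_{s,t}j_sy'$ is a smooth family of
isomorphisms onto $L^p$. It conjugates the projection onto the second factor to
$P_{s,t}$. So $P=P_{s,t}$ is a smooth family of operators on $L^p$.

Write $B=B_s$, let $\Delta=d_Bd_B^*+d_B^*d_B$ act on $1$-forms, and put
$R=(1+\Delta)^{-1}$. This is a smooth family of isomorphisms
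$W^{k,r}\to W^{k+2,r}$ for all $k\in\mathbb Z$ and all $r$. By \eqref{P},
$\Delta P=P\Delta=d_B^*d_B$ on smooth forms. Hence $P=Rd_B^*d_B+RP$ and
$P=d_B^*d_BR+PR$, and so
\[
P=Rd_B^*d_B+Rd_B^*d_BR+RPR .
\]
The first two terms are smooth families on $L^r$ and $W^{1,r}$. So is the third,
since on a surface $W^{2,r}\subset L^p$ and $W^{2,p}\subset W^{1,r}$.
\end{proof}

Put $\cD=\pd_s+J_{s,t}\pd_t+S_{s,t}$ on $N$. Up to terms of order zero, both $D$
and $\cD$ are $d^+\oplus d^*$ followed by a bundle isomorphism
$\Lambda^+\oplus\Lambda^0\to\Lambda^1$, as in \eqref{D0}. So on $N$ we have
$D=\Xi\cD$ up to terms of order zero, for a smooth bundle automorphism $\Xi$.
The boundary conditions that define $E^{1,p}$ say that $\rho_{s,0}a=a$ at $t=0$.

Give the double $\tilde N=S^1\times(-\delta,\delta)\times\Sigma$ the metric
$ds^2+dt^2+g_{s,|t|}$, and put
\[
\tilde\cD=\pd_s+J_{s,|t|}\pd_t+S_{s,|t|},\qquad
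a^\sharp(s,t)=\rho_{s,|t|}\,a(s,-t).
\]
The operator $\tilde\cD$ is an elliptic differential operator with Lipschitz
coefficients. By Lemma~\ref{family}, the involution $\sharp$ is bounded on $L^r$
and $W^{1,r}$ for $1<r<\infty$. It is symmetric for the $L^2$-pairing because
$P_{s,t}$ is an orthogonal projection. By \eqref{commute}, for $t\ne0$,
\begin{equation}\label{error}
\tilde\cD(a^\sharp)-(\tilde\cD a)^\sharp
=\bigl(\pd_s\rho_{s,|t|}+J_{s,|t|}\,\pd_t\rho_{s,|t|}\bigr)\,a(s,-t).
\end{equation}
The right hand side has $L^r$-norm at most $C_r\|a\|_r$. Fix a cutoff function
$\chi(t)$ on $X$ that equals $1$ near $\pd X$ and is supported in $t<\delta$.
Multiplication by $\chi$ preserves $E^{1,p}$ and commutes with $D$ up to order
zero.

\begin{proof}[Proof of Theorem C (ii)]
Lemma~\ref{interior} estimates $(1-\chi)a$, so we may replace $a$ by $\chi a$.
Let $\tilde a$ equal $a$ for $t\ge0$ and $a^\sharp$ for $t<0$. The traces agree,
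so $\tilde a\in W^{1,p}(\tilde N)$. By \eqref{error},
$\|\tilde\cD\tilde a\|_p\le C(\|Da\|_p+\|a\|_p)$. Now apply
Lemma~\ref{interior} to $\tilde a$.
\end{proof}

\begin{proof}[Proof of Theorem C (iii)]
Lemma~\ref{interior}, for the formal adjoint of $D$, gives
$(1-\chi)v\in W^{1,q}$. It remains to consider $w=\Xi^*\chi v$. Testing the
hypothesis with $\chi a$ shows that
\[
\Bigl|\int_N\langle\cD a,w\rangle\Bigr|\le C\|a\|_{q^*}
\]
for all $a\in W^{1,p}(N)$ with $\rho_{s,0}a=a$ at $t=0$. Extend $w$ by zero to
$\tilde N$ and put $\tilde w=w+w^\sharp\in L^q(\tilde N)$. For any smooth
compactly supported $a$ on $\tilde N$, the restriction of $a+a^\sharp$ to $N$ is
an admissible test form. By the symmetry of $\sharp$ and \eqref{error},
\begin{align*}
\Bigl|\int_{\tilde N}\langle\tilde\cD a,\tilde w\rangle\Bigr|
&=\Bigl|\int_N\langle\tilde\cD a+(\tilde\cD a)^\sharp,w\rangle\Bigr|\\
&\le\Bigl|\int_N\langle\cD(a+a^\sharp),w\rangle\Bigr|+C\|a\|_{q^*}\|w\|_q
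\;\le\; C'\|a\|_{q^*}.
\end{align*}
So the formal adjoint of $\tilde\cD$ maps $\tilde w$ into $L^q$.
Lemma~\ref{interior} gives $\tilde w\in W^{1,q}$, and hence $\chi v\in W^{1,q}$.
\end{proof}

\begin{proof}[Proof of Theorem C (i)]
By (ii) and Rellich's theorem, $D$ has finite dimensional kernel and closed
image. The annihilator of the image is a closed subspace of $L^{p^*}$. By (iii)
it lies in $W^{1,p^*}$, and this inclusion is bounded by the closed graph
theorem. Its unit ball is therefore compact, again by Rellich's theorem. So the
cokernel is finite dimensional.
\end{proof}

\appendix
\section{Interior regularity}

Both lemmas below are standard. They concern manifolds without boundary.

\begin{lem}\label{interior}
Let $D$ be a first order elliptic differential operator with Lipschitz leading
coefficients and bounded lower order coefficients. Let $K$ be compact and
$1<r<\infty$. If $v\in L^r$ is supported in $K$ and $Dv\in L^r$ as a
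distribution, then $v\in W^{1,r}$ and
\[
\|v\|_{W^{1,r}}\le C\bigl(\|Dv\|_r+\|v\|_r\bigr).
\]
The constant can be kept fixed under uniformly small changes of the
coefficients.
\end{lem}

\begin{proof}
For smooth $v$ this is the Calder\'on--Zygmund estimate, extended to variable
coefficients by freezing them. In general, localize to a chart and mollify.
Friedrichs' lemma \cite{Fr} says that the commutators of $D$ with the mollifiers
are uniformly bounded on $L^r$; this is where the Lipschitz condition is used.
So the mollifications of $v$ are bounded in $W^{1,r}$. Hence $v\in W^{1,r}$, and
the estimate follows by density.
\end{proof}

\begin{lem}\label{boot}
On an $n$-manifold, $n\ge2$, let $D^\nu$ be first order operators whose
coefficients converge in $C^\infty$ to those of an elliptic operator. Let
$f^\nu$ be pointwise polynomial maps of degree at most two, with coefficients
bounded in $C^\infty$. Suppose that $D^\nu v^\nu=f^\nu(v^\nu)$ and that $v^\nu$
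is bounded in $L^r_{\rm loc}$ for some $r>n$. Then on each relatively compact
open set a tail of the sequence is smooth and bounded in every $C^k$.
\end{lem}

\begin{proof}
By Lemma~\ref{interior} and a cutoff, a bound in $L^r_{\rm loc}$ gives a bound
in $W^{1,r/2}_{\rm loc}$. If $r<2n$, this space embeds in $L^{r'}_{\rm loc}$
with $\frac1n-\frac1{r'}=2(\frac1n-\frac1r)$. If $r\ge2n$, it embeds in
$L^{r'}_{\rm loc}$ for every finite $r'$. After finitely many steps we thus have
a bound in $W^{1,r}_{\rm loc}$ for some $r>n$. For such $r$ the spaces
$W^{k,r}_{\rm loc}$, $k\ge1$, are algebras. Applying Lemma~\ref{interior} to the
derivatives of $v^\nu$ then turns a bound in $W^{k,r}_{\rm loc}$ into a bound in
$W^{k+1,r}_{\rm loc}$.
\end{proof}

\end{document}
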